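\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\C{\mathbb{C}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\Cc{\mathcal{C}} \def\Dc{\mathcal{D}} \def\Fc{\mathcal{F}}
\def\Lc{\mathcal{L}} \def\Rc{\mathcal{R}} \def\Uc{\mathcal{U}}
\def\Wc{\mathcal{W}} \def\Zc{\mathcal{Z}}
\def\cu{\mathcal{CU}} \def\Li{\mathcal{LI}}
\def\al{\alpha} \def\be{\beta} \def\ga{\gamma} \def\de{\delta}
\def\la{\lambda} \def\si{\sigma} \def\ta{\theta} \def\om{\omega}
\def\ol{\overline} \def\sm{\setminus} \def\bd{\partial}
\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}

\title[Wakes and the main cubioid]
{Wakes and the Main Cubioid in Slices of\\ Cubic Polynomials: a Short Proof}
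\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 37F20; Secondary 37C25, 37F10}
\keywords{Cubic polynomial; external ray; wake; main cubioid}

\begin{abstract}
Consider the cubic polynomials with a fixed point of a given multiplier
$\la$, where $|\la|\le 1$. Blokh, Oversteegen and Timorin decomposed the
connectedness locus of this slice into a full continuum, which is a slice
of the main cubioid, and countably many limbs. We give a short proof of
their theorem for all such $\la$. The union of the wakes is described by
one open condition on pairs of periodic rays, and this condition is
analyzed along parameter rays, where the dynamics is simple.
\end{abstract}

\maketitle

\section{Introduction}

Let $K(f)$ and $J(f)$ be the filled Julia set and the Julia set of a
polynomial $f$, and let $f^n$ be its $n$th iterate. The \emph{main
cubioid} $\cu$ was introduced in \cite{bopt14} as a cubic counterpart of
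the filled main cardioid. The affine conjugacy class of a cubic polynomial
$f$ lies in $\cu$ if $J(f)$ is connected, some fixed point of $f$ is
non-repelling, no repelling periodic point is a cutpoint of $J(f)$, and,
with the possible exception of one fixed point, every non-repelling
periodic point has multiplier $1$.

Throughout the paper, $|\la|\le 1$. The \emph{$\la$-slice} $\Fc_\la$
consists of the polynomials
$$
f_b(z)=\la z+bz^2+z^3,\qquad b\in\C,
$$
and is identified with the $b$-plane. Let $\Cc_\la\subset\Fc_\la$ be the
set of polynomials with connected Julia sets, and let
$\cu_\la\subset\Cc_\la$ be the set of those whose classes lie in $\cu$. A
plane continuum is \emph{full} if its complement is connected. We write
$R_f(\ga)$ for dynamic rays and $\Rc_\la(\ta)$ for parameter rays.

Arcs of $\R/\Z$ are positively oriented, and the \emph{holes} of a closed
subset of $\R/\Z$ are the components of its complement. The invariant
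quadratic gaps of the angle tripling map $\si$ are organized by a Cantor
set $Q\subset\R/\Z$, whose convex hull is known as the Principal Quadratic
Parameter Gap \cite{BOPT}. The holes of $Q$ correspond to gaps with
periodic majors; see Subsection~\ref{ss:comb}. Our aim is a new proof of
the following result.

\begin{thmm}[Blokh, Oversteegen, Timorin \cite{BOT}]
Every hole $H=(\ta_1,\ta_2)$ of $Q$ has the following properties.
\begin{enumerate}
\item The rays $\Rc_\la(\ta_1)$, $\Rc_\la(\ta_2)$ have a common landing
point $f_H$, called the \emph{root}.
\item Of the two domains bounded by these rays and $f_H$, let the
\emph{wake} $\Wc_\la(H)$ be the one containing the rays $\Rc_\la(\ta)$,
$\ta\in H$. For $f\in\Wc_\la(H)$, the rays $R_f(\ta_1+\frac13)$,
$R_f(\ta_2+\frac23)$ have a common landing point. Either it is a repelling
periodic point throughout the wake, or it is $0$ throughout the wake.
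\item For $f=f_H$, these two dynamic rays also have a common landing
point, which is periodic and parabolic. Moreover, $f_H\in\cu_\la$.
\end{enumerate}
The set $\cu_\la$ is a full continuum, and together with the \emph{limbs}
$\Li_H=\Wc_\la(H)\cap\Cc_\la$ it makes up $\Cc_\la$. The limbs are
pairwise disjoint and, if $\la\ne1$, disjoint from $\cu_\la$.
\end{thmm}

The proof in \cite{BOT} (we refer to the 2016 version) rests on a theorem
saying that all polynomials of $\Fc_\la\sm\cu_\la$ are renormalizable
around $0$. It finds the wake containing such a polynomial by examining
its Julia set. This involves impressions, locally connected models, fixed
point theorems for plane continua, two theorems matching external rays
with polynomial-like rays, and a classification of finite invariant gaps.
For particular slices, finer descriptions have been obtained with puzzles:
see \cite{R} for $\la=0$, \cite{Zh} for roots of unity, and \cite{YZ} for
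Siegel points of bounded type.

We use none of these tools, and no result of \cite{BOT}. Call a wedge
between two periodic rays \emph{bare} if it is stable and contains neither
$0$ nor a parabolic domain at $0$ (Definition~\ref{d:bare}). A bare wedge
can always be deformed until the Julia set becomes disconnected. There, a
shortest wedge argument shows that polynomials on the rays $\Rc_\la(\ta)$,
$\ta\in Q$, have no bare wedges, and the pigeonhole principle shows that
all the others do. Hence the union of the wakes is the set of polynomials
with bare wedges. The separation theorem of Goldberg and Milnor then
compares this set with the complement of $\cu_\la$.

Several ingredients are borrowed. Finding a wake as an open set whose
boundary consists of two rays and finitely many points is Milnor's method
\cite{M00}, also followed in \cite{BOT}. The shortest wedge argument is
familiar from \cite{M00}. Separation by periodic rays and the polynomial
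$T$ of Subsection~\ref{ss:main} are used in \cite{BOT} as well. Landing
points that move holomorphically away from certain parameter rays occur in
\cite{R,Zh}. Claim (3) needs care, because landing points can jump at
parabolic parameters \cite{GM,PZ1}; this does happen for the same pairs of
rays in the space of all cubics \cite{PZ2}. Schleicher \cite{Sch} excludes
jumps in the quadratic family by separating the points of the parabolic
cycle with stable pairs of rays. We trap the perturbed rays in a thickened
wedge instead.

\section{Background and precise statements}

Here we list the known facts to be used, and then split the Main Theorem
into Theorems A, B and C.

\subsection{Periodic points and rays}

Let $f$ be a monic polynomial of degree $d\ge2$ with Green function $G_f$.
The ray $R_f(\ga)$ is the gradient line of $G_f$ arriving from infinity in
the direction $\ga$, and $R_f(\ga,t)$ is its point with $G_f=t$. The ray
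is \emph{smooth} if this point is defined for all $t>0$. Otherwise it
\emph{crashes} into a point whose orbit contains an escaping critical
point. The function $R_f(\ga,t)$ is defined on an open set of pairs
$(f,t)$, is continuous there, and is holomorphic in $f$. The ray, or its
argument, is \emph{$n$-invariant} if $d^n\ga=\ga$. A \emph{parabolic domain
at $z$} is a Fatou component containing an attracting petal of the
parabolic point $z$.

\begin{thm}[\cite{DH}, {\cite[\S18]{M}}, {\cite[\S6]{McM}}]\label{t:land}
\mbox{}
\begin{enumerate}
\item A smooth $n$-invariant ray lands at a fixed point $z$ of $f^n$.
Either $z$ is repelling, or $(f^n)'(z)=1$.
\item Let $K(f)$ be connected, and let $z$ be a repelling or parabolic
periodic point. The rays landing at $z$ form a finite non-empty set, and
are periodic of one period. They are $n$-invariant if $f^n(z)=z$ and
$(f^n)'(z)=1$. Each domain into which they cut the plane contains exactly
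one component of $K(f)\sm\{z\}$. The point $z$ is a cutpoint of $J(f)$ if
and only if at least two rays land at it.
\end{enumerate}
\end{thm}

\begin{thm}[Fatou--Shishikura \cite{Shi}]\label{t:FS}
Every cycle of attracting or parabolic domains contains a critical point.
The total number of attracting cycles, irrationally neutral cycles and
cycles of parabolic domains in $\C$ is at most the number of non-escaping
critical points.
\end{thm}

Let $K(f)$ be connected. Remove from $\C$ all $n$-invariant rays and their
landing points, and call the remaining components \emph{$n$-regions}. An
\emph{$n$-marker} is either a fixed point of $f^n$ at which no
$n$-invariant ray lands, or an $f^n$-invariant parabolic domain. Every
non-repelling fixed point $z$ of $f^n$ supplies a marker: $z$ itself if
$(f^n)'(z)\ne1$, and a parabolic domain at $z$ otherwise.

\begin{thm}[Goldberg--Milnor {\cite[Theorem 3.3]{GM}}]\label{t:GM}
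Every $n$-region contains exactly one $n$-marker.
\end{thm}

\subsection{The complement of $\Cc_\la$}\label{ss:escape}

The following picture is standard \cite{BrHu,Z,BH}. The set $\Cc_\la$ is a
full continuum. A polynomial $f\in\Fc_\la\sm\Cc_\la$ has one non-escaping
critical point $\om_1$ and one escaping critical point $\om_2$. The
B\"ottcher coordinate of the other preimage of $f(\om_2)$ maps
$\Fc_\la\sm\Cc_\la$ conformally onto $\{|w|>1\}$, and the parameter rays
are the preimages of radial lines. Thus $f\in\Rc_\la(\ta)$ means that
$R_f(\ta+\frac13)$ and $R_f(\ta+\frac23)$ crash into $\om_2$. In this case
$f(\om_2)\in R_f(3\ta)$, and $R_f(\ga)$ is smooth unless the $\si$-orbit of
$\ga$ contains $\ta+\frac13$ or $\ta+\frac23$. Since
$f_{-b}(z)=-f_b(-z)$, the map $b\mapsto-b$ takes $\Rc_\la(\ta)$ to
$\Rc_\la(\ta+\frac12)$. Set
$$
I_\ta=\left[\ta+\tfrac13,\ta+\tfrac23\right],\qquad
X_\ta=\{\ga\in\R/\Z\mid \si^n(\ga)\notin I_\ta\text{ for all }n\ge0\}.
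$$

For $f\in\Rc_\la(\ta)$, the set $\{G_f<G_f(\om_2)\}$ consists of two Jordan
domains $U$ and $U'$. They are mapped onto $\{G_f<3G_f(\om_2)\}$ with
degrees two and one, respectively. Rays with arguments inside $I_\ta$ enter
$U'$, and rays with arguments outside $I_\ta$ enter $U$. By the Schwarz
lemma, $0\in U$. Let $K^*$ be the set of points whose orbits stay in $U$.
A ray with argument in $X_\ta$ is smooth and accumulates only on $K^*$.
Conversely, a smooth ray landing in $K^*$ has its argument in $X_\ta$.

The map $f|_U$ is quadratic-like, and straightening preserves the
multiplier of a non-repelling fixed point. Therefore $f$ near $K^*$ is
topologically conjugate to $P_\la(z)=\la z+z^2$ near $K(P_\la)$, with $0$
corresponding to $0$ \cite{DHpl,BH}. In particular, $K^*$ is an invariant
continuum containing $0$, $\om_1$ and all parabolic domains at $0$.

\subsection{Quadratic gaps}\label{ss:comb}

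We need only the basic description of $Q$. In the language of \cite{BOPT},
it says that an irrational point of $Q$ defines a gap with a critical
major, while all points of a hole define one gap with a periodic major.

\begin{thm}[\cite{BOPT}]\label{t:Q}
If $\ta\in Q$ is irrational, then $3\ta\in X_\ta$. Let $H=(\ta_1,\ta_2)$ be
a hole of $Q$, and set $\al=\ta_1+\frac13$, $\be=\ta_2+\frac23$. Then
$X_\ta$ is the same Cantor set $X_H$ for all $\ta\in H$. The arc
$(\al,\be)=\bigcup_{\ta\in H}I_\ta$ is the only hole of $X_H$ of length at
least $\frac13$. If $(\ga,\de)$ is a hole of $X_H$, then so is
$(3\ga,3\de)$. Collapsing the holes semiconjugates $\si|_{X_H}$ to angle
doubling.
\end{thm}

Whenever a hole $H$ is under discussion, $\al$ and $\be$ have this meaning.
The other holes of $X_H$ are tripled in length by $\si$, so each of them
is eventually mapped onto $(\al,\be)$. As $\si|_{X_H}$ has degree two,
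$|H|<\frac13$, and the hole $(3\al,3\be)=\si(H)$ has length $3|H|$. Suppose
that it takes $k-1$ steps to reach $(\al,\be)$; we call $k\ge1$ the
\emph{period} of $H$. Then $\al$ and $\be$ are $k$-invariant, and
$3^k|H|=|H|+\frac13$. Thus $\si(H)$ has length $1/(3^k-1)$, which is the
distance between consecutive $k$-invariant arguments. Hence
\begin{equation}\label{e:short}
|H|\le\tfrac16,\ \text{and $\si(H)$ contains no $k$-invariant argument.}
\end{equation}
The $k$th iterate of doubling has $2^k-1$ fixed points. The fiber over each
of them is a point of $X_H$ or the pair of endpoints of a hole, and
consists of $k$-invariant arguments. One of these fibers is $\{\al,\be\}$.
Hence
\begin{equation}\label{e:count}
\text{$X_H$ contains at least $2^k$ arguments that are $k$-invariant.}
\end{equation}

\subsection{Main results}\label{ss:main}

If $\la$ is a primitive $q$th root of unity, then
$$
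f_b^q(z)=z+T(b)z^{q+1}+O(z^{q+2})
$$
for a polynomial $T$. Since $bf_b(z/b)=\la z+z^2+b^{-2}z^3$, the function
$b^{-q}T(b)$ is a polynomial in $b^{-2}$. So $\deg T\le q$ and
$T(-b)=\pm T(b)$. If $T(b)\ne0$, then there are $q$ parabolic domains at
$0$, forming one cycle. If $T(b)=0$, then there are at least two cycles of
them.

\begin{dfn}\label{d:bare}
Let $f\in\Fc_\la$ or $f=P_\la$. A periodic point of $f$ is
\emph{persistent} if it is repelling, or if it equals $0$ and is parabolic
with only one cycle of parabolic domains. Suppose that distinct smooth
periodic rays $R_f(\ga)$, $R_f(\de)$ land at one point $z$. Of the two
domains they bound, the \emph{wedge} $W_f(\ga,\de)$ is the one containing
the rays with arguments in $(\ga,\de)$. The point $z$ is its \emph{vertex}.
A wedge is \emph{bare} if its vertex is persistent and it contains neither
$0$ nor a parabolic domain at $0$.
\end{dfn}

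The union of $0$ and the parabolic domains at $0$ is connected. So, of any
two disjoint wedges with a repelling vertex, at least one is bare.

\begin{thmA}
For a hole $H=(\ta_1,\ta_2)$ of $Q$, the rays $\Rc_\la(\ta_1)$ and
$\Rc_\la(\ta_2)$ have a common landing point $f_H$. The resulting wakes are
pairwise disjoint and contain no roots.
\end{thmA}

\begin{thmB}
A polynomial $f\in\Fc_\la$ lies in $\Wc_\la(H)$ if and only if the wedge
$W_f(\al,\be)$ exists and is bare. Its vertex is repelling throughout the
wake or is $0$ throughout the wake. For $f=f_H$, the rays $R_f(\al)$,
$R_f(\be)$ land at one parabolic periodic point.
\end{thmB}

Let $\Dc_\la$ be the set of polynomials of $\Cc_\la$ that lie in no wake.

\begin{thmC}
If $\la\ne1$, then $\cu_\la=\Dc_\la$. If $\la=1$, then
$\cu_1=\Dc_1\cup\{b\mid |1+b^2|\le1\}$. In both cases $\cu_\la$ is a full
continuum.
\end{thmC}

By Theorem A, all roots belong to $\Dc_\la$. Thus the three theorems
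together imply the Main Theorem.

\section{Proof of Theorem A}

\subsection{Stability of bare wedges}

The first lemma is well known; see \cite[Lemma B.1]{GM} and
\cite[Proposition 3.4]{bopt14}. We recall the proof because we need the
statements about continuity.

\begin{lem}\label{l:stab}
Suppose that a smooth periodic ray $R_f(\ga)$ of $f\in\Fc_\la$ lands at a
persistent point $z$. Then, for $g\in\Fc_\la$ near $f$, the ray $R_g(\ga)$
is smooth, lands at the continuation of $z$, and depends continuously on
$g$, uniformly up to the landing point. If $z=0$, then the ray of $g=f_b$
approaches $0$ from a direction $u(b)$, $|u(b)|=1$, which is continuous in
$b$ and satisfies $T(b)u(b)^q>0$. For a repelling point $z$, the conclusion
holds in the space of all monic polynomials of any given degree.
\end{lem}

\begin{proof}
Let $n$ be the period of $\ga$, and let $h_g$ be the local inverse of $g^n$
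fixing the continuation of $z$. If $z$ is repelling, let $\Pi_g$ be a small
disk around $z$. If $z=0$, use the coordinate $w=1/(nT(b)\zeta^q)$, where
$\zeta$ is the dynamical variable. In it, $h_g$ has the form
$w\mapsto w+1+o(1)$ as $w\to\infty$, uniformly for $g$ near $f$. For a
large $r$, let $\Pi_f$ be the component of $\{\operatorname{Re}w>r\}$
containing the tail of $R_f(\ga)$, and let $\Pi_g$ be its continuation.

In both cases the iterates of $h_g$ converge on $\Pi_g$ to the fixed point,
uniformly in $g$. A fundamental segment of $R_f(\ga)$ under $f^n$ lies in
$\Pi_f$. For $g$ near $f$, the corresponding segment of $R_g(\ga)$ lies in
$\Pi_g$, and its images under the iterates of $h_g$ form the rest of the
ray. If $z=0$, then $\arg w\to0$ along the ray, so $u(b)$ is the direction
of the axis of $\Pi_g$.
\end{proof}

For distinct periodic arguments $\ga$, $\de$, let $\Uc(\ga,\de)$ be the set
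of all $f\in\Fc_\la$ for which $W_f(\ga,\de)$ exists and is bare.

\begin{lem}\label{l:open}
The set $\Uc(\ga,\de)$ is open, and $\bd\Uc(\ga,\de)\cap\Cc_\la$ is finite.
\end{lem}

\begin{proof}
Suppose that $R_f(\ga)$, $R_f(\de)$ are smooth and land at persistent
points. By Lemma~\ref{l:stab}, for $g$ near $f$ the two landing points
coincide if and only if they do for $f$. When they coincide, the boundary
of the wedge moves continuously with $g$. If the vertex is repelling, this
boundary cannot pass over $0$. If the vertex is $0$, it cannot pass over
the $q$ points with $w=-2r$, which move continuously and lie one in each
parabolic domain at $0$. Therefore $f\notin\bd\Uc(\ga,\de)$. In particular,
$\Uc(\ga,\de)$ is open.

Let $\ga$, $\de$ be $n$-invariant. Set $m=q$ if $\la^n=1$, and $m=0$
otherwise. By Theorem~\ref{t:FS}, the monic polynomial $(f_b^n(z)-z)/z^m$
has only simple roots when $b\notin\Cc_\la$. So its discriminant vanishes
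at only finitely many $b$. For all other $b\in\Cc_\la$, both rays land at
persistent points by Theorem~\ref{t:land}(1), and the first paragraph
applies.
\end{proof}

\subsection{Bare wedges along parameter rays}

\begin{lem}\label{l:value}
Let $f\in\Fc_\la$ or $f=P_\la$. If $f$ has a bare wedge, then it has a bare
wedge containing a critical value.
\end{lem}

\begin{proof}
Choose $n$ so that some bare wedge is bounded by $n$-invariant rays. Among
these finitely many bare wedges, take a wedge $W$ with the shortest arc of
arguments. Suppose that $W$ contains no critical value. Then the local
branch of $f^{-1}$ taking the vertex to its periodic preimage extends
univalently over $W$. It takes the boundary rays to their periodic
preimages, and $W$ onto a wedge $W'$ between the latter. The arc of $W'$ is
$\deg f$ times shorter than that of $W$. As $f$ fixes $0$ and permutes the
parabolic domains at $0$, the wedge $W'$ is bare, a contradiction.
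\end{proof}

\begin{lem}\label{l:miss}
Let $f\in\Rc_\la(\ta)$. A wedge $W=W_f(\ga,\de)$ is bare if and only if it
is disjoint from $K^*$. If it is bare, then $(\ga,\de)$ contains no
irrational point of $X_\ta$.
\end{lem}

\begin{proof}
First, $P_\la$ has no bare wedges. If $0$ is attracting or parabolic, then
the critical value lies in an attracting or parabolic domain at $0$, and
Lemma~\ref{l:value} applies. If $0$ is irrationally neutral, then a bare
wedge would survive a small perturbation of $\la$ into the unit disk, by
Lemma~\ref{l:stab}.

By Theorem~\ref{t:land}(2), it follows that no repelling periodic point
disconnects $K(P_\la)$, and that, if $0$ is parabolic, every component of
$K(P_\la)\sm\{0\}$ contains a parabolic domain at $0$. The same is then
true of $K^*$. The vertex $z$ of $W$ is persistent by Theorem~\ref{t:FS}.
Whether or not $z\in K^*$, each component of $K^*\sm\{z\}$ contains $0$ or
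a parabolic domain at $0$, and misses $\bd W$. This proves the first claim.

Let $W$ be bare and $\eta\in X_\ta\cap(\ga,\de)$. The ray $R_f(\eta)$
accumulates only on $K^*\cap\ol W\subset\{z\}$, so it lands at $z$. If $n$
is the period of $\ga$, then $\si^n$ fixes $\ga$ and preserves the cyclic
order of the smooth rays landing at $z$. Hence the $\si^n$-orbit of $\eta$
is monotone in the circle cut at $\ga$, and converges to a fixed point.
Since $\si^n$ is expanding, the orbit hits this point, and $\eta$ is
rational.
\end{proof}

\begin{prop}\label{p:Q}
Let $\ta\in Q$. Then no polynomial in $\ol{\Rc_\la(\ta)}$ has a bare wedge.
\end{prop}

\begin{proof}
Having a bare wedge is an open condition, and irrational points are dense
in the Cantor set $Q$. So we may assume that $f\in\Rc_\la(\ta)$ with $\ta$
irrational. If $f$ has a bare wedge, then some bare wedge $W_f(\ga,\de)$
contains a critical value. This cannot be $f(\om_1)\in K^*$, so it is
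$f(\om_2)\in R_f(3\ta)$. Thus $(\ga,\de)$ contains the irrational point
$3\ta\in X_\ta$, contrary to Lemma~\ref{l:miss}.
\end{proof}

\begin{prop}\label{p:H}
Let $H$ be a hole of $Q$ and $f\in\Rc_\la(\ta)$. Then $f\in\Uc(\al,\be)$ if
and only if $\ta\in H$. If $\ta\in H$ and the vertex of $W_f(\al,\be)$ is
repelling, then no third smooth periodic ray lands at it.
\end{prop}

\begin{proof}
Let $\ta\in H$, and let $k$ be the period of $H$. By \eqref{e:count}, at
least $2^k$ smooth $k$-invariant rays land at fixed points of $f^k$ in
$K^*$. Set $m=q$ if $\la^k=1$, and $m=0$ otherwise. The polynomial
$P_\la^k$ has $2^k$ fixed points counted with multiplicity, and $0$ has
multiplicity $m+1$. So $f^k$ has at most $2^k-m-1$ fixed points in
$K^*\sm\{0\}$, all repelling. Therefore either two of our rays land at one
repelling point, or at least $m+1$ of them land at $0$. In the second case
$m=q$ by Theorem~\ref{t:land}(1), and we get $q+1$ disjoint wedges but only
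$q$ parabolic domains. In either case there is a bare wedge $W_f(\ga,\de)$
with $\ga,\de\in X_H$. Irrational points are dense in the Cantor set $X_H$,
so by Lemma~\ref{l:miss} the arc $(\ga,\de)$ is a hole of $X_H$.

Near the vertex, $f$ is a homeomorphism preserving both $K^*$ and its
complement. So $W_f(3\ga,3\de)$ misses $K^*$ near its vertex, and hence
altogether, since $K^*$ is connected. Thus this wedge is bare too.
Iterating, we reach the hole $(\al,\be)$, so $f\in\Uc(\al,\be)$. If three
smooth periodic rays landed at a repelling point of $K^*$, then two of the
three wedges between them would be bare. They would give two holes of $X_H$
with a common endpoint, which a Cantor set does not have.

Conversely, let $W=W_f(\al,\be)$ be bare. The two rays crashing into
$\om_2$ miss $\bd W$, and both arcs $(\al,\be)$, $(\be,\al)$ are longer
than $\frac13$. Hence $I_\ta$ lies in one of these arcs, and $U'$ lies in
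the corresponding wedge. Since $\si$ maps $(\al,\be)$ onto the whole
circle, $f(W)$ meets both components of $\C\sm f(\bd W)$. It covers them,
because $f$ is open and proper. So $W$ contains a preimage of a point of
$K^*$. This preimage is not in $K^*$, hence it is in $U'$. Therefore
$I_\ta\subset(\al,\be)$, that is, $\ta\in H$.
\end{proof}

\subsection{Parameter wakes}

\begin{proof}[Proof of Theorem A]
Set $\Uc=\Uc(\al,\be)$. By Proposition~\ref{p:H} and Lemma~\ref{l:open},
$$
\bd\Uc=\Rc_\la(\ta_1)\cup\Rc_\la(\ta_2)\cup\Zc
$$
for a finite set $\Zc\subset\Cc_\la$. The limit set of each of the two rays
is a connected subset of $\Zc$, so both rays land. If they landed at
different points, then $\C\sm\bd\Uc$ would be connected. But this set meets
both $\Uc$ and the complement of $\Uc$. So the rays land at one point
$f_H$, and the wake is defined. Removing $\Zc$ does not disconnect the
domains bounded by the two rays, whence
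\begin{equation}\label{e:punct}
\Wc_\la(H)\sm\Zc=\Uc(\al,\be).
\end{equation}

Let $H'\ne H$. The open set $\Wc_\la(H')$ misses the two rays bounding
$\Wc_\la(H)$, hence it misses their landing point too. Being connected and
not contained in $\Wc_\la(H)$, it is disjoint from $\Wc_\la(H)$.
\end{proof}

By \eqref{e:short}, the arc $H+\frac12$ is disjoint from $\ol H$. So the
last argument also shows that $\Wc_\la(H)$ is disjoint from its image under
$b\mapsto-b$. Consequently,
\begin{equation}\label{e:zero}
\text{the parameter $b=0$ lies in no wake.}
\end{equation}

\section{Dynamics in the wakes and at their roots}

In this section we prove Theorem B. Let $H$ be a hole of period $k$, and
set $\Wc=\Wc_\la(H)$.

\subsection{Inside a wake}

\begin{prop}\label{p:hol}
Let $\ga$ be $k$-invariant. For every $f\in\Wc$, the ray $R_f(\ga)$ is
smooth, and its landing point $z_\ga(f)$ is holomorphic in $f$. Either
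$z_\ga(f)$ is repelling for all $f\in\Wc$, or $z_\ga\equiv0$. Moreover,
$z_\al\equiv z_\be$. If $z_\ga(f)=z_\al(f)$ is repelling for some
$f\in\Wc$, then $\ga\in\{\al,\be\}$.
\end{prop}

\begin{proof}
If $R_f(\ga)$ crashes for some $f\in\Rc_\la(\ta)$, then $3\ta$ lies in the
orbit of $\ga$ and is $k$-invariant. By \eqref{e:short}, this does not
happen for $\ta\in H$. Thus the functions $f\mapsto R_f(\ga,t)$,
$0<t\le1$, are holomorphic on $\Wc$. They are locally uniformly bounded
and converge pointwise to $z_\ga$ as $t\to0$. By Vitali's theorem, $z_\ga$
is holomorphic.

So is $\mu(f)=(f^k)'(z_\ga(f))$, which takes values in
$\{|\mu|>1\}\cup\{1\}$. By the open mapping theorem, either $|\mu|>1$
everywhere or $\mu\equiv1$. In the latter case $z_\ga=0$ on
$\Wc\sm\Cc_\la$ by Theorem~\ref{t:FS}, and hence on $\Wc$.

By Proposition~\ref{p:H}, we have $z_\al=z_\be$ on $\Wc\sm\Cc_\la$, and
hence on $\Wc$. Finally, if $z_\ga(f)=z_\al(f)$ is repelling, then
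$z_\ga=z_\al$ near $f$ by Lemma~\ref{l:stab}, and hence on $\Wc$. By
Proposition~\ref{p:H}, this forces $\ga\in\{\al,\be\}$.
\end{proof}

\begin{prop}\label{p:wake}
We have $\Wc=\Uc(\al,\be)$.
\end{prop}

\begin{proof}
It suffices to show that $z_\al(f)$ is persistent for all $f\in\Wc$.
Indeed, the proof of Lemma~\ref{l:open} then shows that $\Wc$ misses
$\bd\Uc(\al,\be)$, and we can apply \eqref{e:punct}.

So assume that $z_\al\equiv0$ and that $T(b_0)=0$ for some $b_0\in\Wc$.
Note that $T\not\equiv0$, since $T$ has no zeros outside $\Cc_\la$ by
Theorem~\ref{t:FS}. On a small circle around $b_0$, the direction $u(b)$
from which the ray of argument $\al$ approaches $0$ is continuous, and
$T(b)u(b)^q>0$. Hence the winding number of $T$ along this circle is
divisible by $q$, and $b_0$ is a zero of order at least $q$. As
$\deg T\le q$, it is the only zero of $T$. Since $T(-b)=\pm T(b)$, we get
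$b_0=0$, contrary to \eqref{e:zero}.
\end{proof}

\subsection{Outside the wakes}

\begin{prop}\label{p:inwake}
Every $f\in\Fc_\la$ with a bare wedge lies in a wake.
\end{prop}

\begin{proof}
Let $f$ belong to a component $\Uc$ of some $\Uc(\ga,\de)$. If
$\Uc\subset\Cc_\la$, then by Lemma~\ref{l:open} it is a bounded domain with
finite boundary, which is impossible. So $\Uc$ meets a parameter ray. By
Proposition~\ref{p:Q}, the argument of this ray lies in a hole of $Q$, and
$\Uc$ misses the boundary of the corresponding wake. Hence $\Uc$ is
contained in that wake.
\end{proof}

\begin{lem}\label{l:out}
Let $f\in\Dc_\la$. Exactly one ray lands at each repelling periodic point
of $f$. If $x\ne0$ is a non-repelling periodic point, then $x$ has
multiplier $1$, and at least two rays land at it.
\end{lem}

\begin{proof}
By Proposition~\ref{p:inwake}, the polynomial $f$ has no bare wedges. This
gives the first claim. Let $n$ be the period of $x$. By
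Theorem~\ref{t:land}(1), it suffices to show that two $n$-invariant rays
land at $x$. Suppose not. By Theorem~\ref{t:FS}, all cycles other than
those of $0$ and $x$ are repelling, and $0$ is persistent if it is
parabolic. So two $n$-invariant rays can land together only at $0$.

If fewer than two of them land at $0$, then there is a single $n$-region.
Otherwise $\la^n=1$, and the $n$-regions are wedges with vertex $0$, slit
along rays. These wedges are not bare, so each contains a parabolic domain
at $0$. In both cases, every $n$-region contains a marker supplied by $0$.
By Theorem~\ref{t:GM}, there is no room for the marker supplied by $x$.
\end{proof}

\subsection{Root points}

The next proposition completes the proof of Theorem B.

\begin{prop}\label{p:root}
For $f=f_H$, the rays $R_f(\al)$ and $R_f(\be)$ land at one parabolic
periodic point.
\end{prop}

\begin{proof}
Let $x$ and $y$ be the landing points of these rays. The ray of argument
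$\al$ crashes for all polynomials in $\Rc_\la(\ta_1)$, and that of argument
$\be$ crashes for all polynomials in $\Rc_\la(\ta_2)$. By
Lemma~\ref{l:stab}, the points $x$, $y$ are not persistent. In particular,
they are parabolic. If one of them is $0$, then there are two cycles of
parabolic domains at $0$, and $x=y=0$ by Theorem~\ref{t:FS}.

Otherwise, Theorem~\ref{t:FS} shows that $x$ and $y$ lie in one cycle $O$,
which has a single cycle of parabolic domains, and that all periodic points
outside $O\cup\{0\}$ are repelling. Since $f\in\Dc_\la$, Lemma~\ref{l:out}
applies. Thus $O$ has multiplier $1$, and each point of $O$ has exactly one
parabolic domain and at least two rays. These rays are $k$-invariant.

\smallskip
\emph{Step 1: a wedge around a parabolic domain.}
Among the wedges with vertex in $O$ that do not contain $0$, choose one,
$S$, that is minimal under inclusion. Let $s$ be its vertex. A point of $O$
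in $S$ would be the vertex of a smaller wedge. So $s$ is the only
non-repelling periodic point in $\ol S$. A repelling fixed point of $f^k$
is not a $k$-marker, since its only ray is $k$-invariant. But $S$ contains
a $k$-region, and hence a $k$-marker. Therefore $S$ contains the parabolic
domain $B$ at $s$.

In a suitable affine coordinate centered at $s$, we have
$f^k(\zeta)=\zeta+\zeta^2+O(\zeta^3)$. For a small $\rho>0$, set
$N=S\cup\{|\zeta|<\rho\}$. We claim that
\begin{equation}\label{e:trap}
f^k(p)\notin\ol N\quad\text{for all }p\in K(f)\cap\bd N.
\end{equation}
Indeed, $|p|=\rho$ and $p\notin\ol S$. The domain $B$ contains all small
$\zeta\ne0$ with $|\arg\zeta|\ge\pi/4$. So $|\arg p|<\pi/4$, and
$|f^k(p)|>\rho$. Near $s$, the map $f^k$ is an orientation preserving
homeomorphism taking each boundary ray of $S$ into itself. So
$f^k(p)\notin\ol S$.

\smallskip
\emph{Step 2: perturbed rays are trapped.}
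Suppose that $R_f(\ga)$ lands at $s$, that $g_j\in\Wc$ converge to $f$, and
that $z_\ga(g_j)\to z'$. We claim that $z'\in\ol S$. Otherwise
$z'\notin\ol N$ for a small $\rho$. Choose $t_0$ so that
$R_f(\ga,t)\in N$ for all $t\le t_0$. For large $j$, the point
$R_{g_j}(\ga,t_0)$ lies in $N$, while $z_\ga(g_j)\notin\ol N$. So there is
a largest $t_j<t_0$ with $p_j=R_{g_j}(\ga,t_j)\in\bd N$.

The rays converge to $R_f(\ga)$ uniformly on compact intervals of $t>0$.
Hence $t_j\to0$, and a subsequence of $p_j$ converges to a point
$p\in K(f)\cap\bd N$. By the choice of $t_j$, we have
$g_j^k(p_j)=R_{g_j}(\ga,3^kt_j)\in N$ for large $j$. Thus
$f^k(p)\in\ol N$, contrary to \eqref{e:trap}.

\smallskip
\emph{Step 3: conclusion.}
Choose $g_j\in\Wc$ converging to $f$ so that the points
$z_\al(g_j)=z_\be(g_j)$ converge to a point $z$. Then $f^k(z)=z$. Suppose
that $z$ is repelling. Its ray has a $k$-invariant argument
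$\eta\notin\{\al,\be\}$. For large $j$, the map $g_j^k$ has only one fixed
point near $z$, and this point is repelling. So $z_\eta(g_j)=z_\al(g_j)$ by
Lemma~\ref{l:stab}, contrary to Proposition~\ref{p:hol}. Thus $z$ is
non-repelling.

Take $i$ with $f^i(x)=s$. Step 2 with $\ga=3^i\al$ gives $f^i(z)\in\ol S$,
and hence $f^i(z)=s=f^i(x)$. As $f$ is injective on the set of periodic
points, $z=x$. The same argument applied to $\be$ gives $z=y$.
\end{proof}

\section{Proof of Theorem C}

\subsection{The complement of the wakes}

\begin{prop}\label{p:D}
A polynomial $f\in\Cc_\la$ lies in $\Dc_\la$ if and only if $J(f)$ has no
repelling periodic cutpoints and all non-repelling periodic points other
than $0$ have multiplier $1$.
\end{prop}

\begin{proof}
Necessity is Lemma~\ref{l:out}. Now let $f\in\Cc_\la\cap\Wc_\la(H)$, where
$H$ has period $k$. The wedge $W_f(\al,\be)$ is bare, and by
Theorem~\ref{t:GM} it contains a $k$-marker. This marker is not a parabolic
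domain. Indeed, a $k$-invariant ray would land at its parabolic point,
which would then be $0$ by Proposition~\ref{p:hol}.

So the marker is a fixed point $x\ne0$ of $f^k$ at which no $k$-invariant
ray lands. If $x$ is repelling, then $f^k$ permutes its rays without fixing
any. Hence there are at least two of them, and $x$ is a cutpoint. If $x$ is
non-repelling, then its multiplier is not $1$, by Theorem~\ref{t:land}(2).
\end{proof}

\begin{prop}\label{p:full}
The set $\Dc_\la$ is a full continuum.
\end{prop}

\begin{proof}
Remove the wakes from $\Cc_\la$ one at a time; no root is ever removed. The
boundary of a wake meets $\Cc_\la$ only at the root. So, at each step,
sending the limb to its root is a retraction onto what remains. Thus
$\Dc_\la$ is the intersection of a decreasing sequence of continua, and is
a continuum. Its complement is connected, since it is the union of the
connected set $\Fc_\la\sm\Cc_\la$ and the wakes, each of which meets this
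set.
\end{proof}

If $\la\ne1$, then the exceptional fixed point in the definition of $\cu$
has to be $0$. So $\cu_\la=\Dc_\la$ by Proposition~\ref{p:D}, and Theorem C
is proved in this case.

\subsection{The case $\la=1$}

For $b\ne0$, the polynomial $f_b(z)=z+bz^2+z^3$ has exactly one fixed point
other than $0$. It equals $-b$ and has multiplier $\nu=1+b^2\ne1$. Set
$\Lc=\{b\mid|1+b^2|\le1\}$. Proposition~\ref{p:D} gives
$$
\Dc_1\subset\cu_1\subset\Dc_1\cup\Lc,\qquad \Dc_1\cap\Lc\subset\{0\}.
$$
The parameter $b=0$ lies in $\Cc_1$, because the two critical points of the
odd polynomial $f_0$ cannot escape separately. By \eqref{e:zero}, it lies
in $\Dc_1$.

Let $b\in\Lc\sm\{0\}$. Moving $-b$ to the origin by a translation turns
$f_b$ into a polynomial $g\in\Fc_\nu$, where $|\nu|\le1$. It has two
non-repelling fixed points, so $g\in\Cc_\nu$ by Theorem~\ref{t:FS}. Its
non-zero fixed point has multiplier $1$, so a $1$-invariant ray lands
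there. By Proposition~\ref{p:hol}, the polynomial $g$ lies in no wake of
$\Fc_\nu$. Hence $g\in\Dc_\nu=\cu_\nu$, and $f_b\in\cu_1$.

Thus $\cu_1=\Dc_1\cup\Lc$. The set $\Lc$ consists of the two closed lobes
of a lemniscate, which meet at $0$, and is a full continuum. By
Janiszewski's theorem, the union of two full continua with exactly one
common point is a full continuum. This completes the proof of Theorem C
and of the Main Theorem. \qed

\end{document}
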